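\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\om}{\Omega}
\newcommand{\w}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\stat}[1]{\medskip\noindent{\it #1}\ }
\newcommand{\fin}{\hfill$\square$\medskip}

\title{\bf Casimir invariants of the quasi-simple orthogonal algebras through leading monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Herranz and Santander that describes a complete set of $[\frac{N+1}{2}]$ independent Casimir operators for every Cayley--Klein algebra $so_{\w_1,\dots,\w_N}(N+1)$. The operators are central because they are squared norms of Pfaffian tensors. Their independence and completeness are read off from leading monomials: the leading monomial of any Casimir contains only the generators $\om_{k,N-k}$. No earlier result on invariants is used. With an additional argument, the same monomials determine the whole center of the enveloping algebra. It is always a polynomial ring, but in certain cases, such as the Carroll algebra, some of the operators have to be replaced by square roots in order to generate it.
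\end{abstract}

\section{Introduction}

The Casimir invariants of a Lie algebra are the central elements of its enveloping algebra. For $so(N+1)$ they go back to Gel'fand \cite{Gelfand}, and their expression as sums of squares of Pfaffians is studied in \cite{MN,IU}. Under a contraction, independent invariants may become dependent and new ones may appear. Herranz and Santander \cite{HS} showed that the number of independent invariants stays constant throughout the family of quasi-simple, or Cayley--Klein (CK), orthogonal algebras, and they gave one formula for a complete set, valid for all members of the family. Their argument starts from Gel'fand's characteristic polynomial, rescales its principal minors, extracts square roots and symmetrizes. Completeness is then deduced from the general bound of \cite{BB,AM}, by finding the rank of the commutator matrix for even and for odd $N$.

Related formulas, due to Gromov, are discussed in \cite{HS}. Determinantal expressions for the inhomogeneous, Galilei and Carroll types were later given by Campoamor-Stursberg \cite{CS}, and the Lie--Poisson structure of the family was studied in \cite{DG}. When only one contraction is made, the symmetric invariants fall under the theory of $\mathbb{Z}_2$-contractions of Panyushev \cite{Pan} and Yakimova \cite{Yak}, which rests on a codimension-two estimate for the singular set. The most contracted CK algebra is the algebra of strictly triangular matrices, and the center of its enveloping algebra was found by Dixmier \cite{Dix}; see also \cite{Kos,BPP}.

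Our purpose is to prove the theorem of \cite{HS} directly, assuming only the Poincar\'e--Birkhoff--Witt (PBW) theorem and the expansion of a Pfaffian. The algebras are recalled in section 2, the theorem is stated in section 3.1, and the whole proof occupies sections 3.2 and 3.3. Its main step is a lemma on leading monomials in which the values of the contraction parameters play no role. The proof needs neither Gel'fand's theorem, nor symmetrization, nor the bound of \cite{BB,AM}, nor a rank computation.

Several ingredients are borrowed. Deducing centrality from the uncontracted case is the idea of \cite{HS}, and the central elements of that case are those of \cite{MN,IU}. The antidiagonal generators $\om_{k,N-k}$ are singled out in the rank computation of \cite{HS}; for triangular matrices they form Kostant's cascade \cite{Kos}. Taking the highest component of an invariance equation is a standard device, used for instance in \cite{Pan}.

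Completeness here means maximal algebraic independence, which is the property argued for in \cite{HS}. The abstract of that paper also speaks of generators of the center. Taken literally this is not always true, and section 3.4 gives the exact statement, which we have not found in the literature for the whole family. That section is not needed for the main theorem. Examples are collected in section 4.

\section{The family of quasi-simple orthogonal algebras}

Fix $N\ge1$ and arbitrary real numbers $\w_1,\dots,\w_N$, and put
\[
l=\Big[\frac{N+1}{2}\Big],\qquad \w_{ab}=\w_{a+1}\w_{a+2}\cdots\w_b\quad(a<b),\qquad \w_{aa}=1 .
\]
The CK algebra $g=so_{\w_1,\dots,\w_N}(N+1)$ has a basis $\om_{ab}$, $0\le a<b\le N$. Generators with disjoint pairs of indices commute, and for $a<b<c$
\begin{equation}\label{br}
[\om_{ab},\om_{ac}]=\w_{ab}\om_{bc},\qquad
[\om_{ab},\om_{bc}]=-\om_{ac},\qquad
[\om_{ac},\om_{bc}]=\w_{bc}\om_{ab}.
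\end{equation}
Thus the bracket of two generators with one common index is a multiple of the generator labelled by the other two indices. When the common index is the middle one, the multiple is $\pm1$, whatever the $\w_a$ are.

If all $\w_a=1$, then $g=so(N+1)$, with $\om_{ab}$ represented by the matrix $e_{ba}-e_{ab}$. Other choices give the algebras $so(p,q)$ and $iso(p,q)$, those of Galilei, Newton--Hooke and Carroll type, and, when all $\w_a=0$, the flag algebra of strictly triangular matrices.

\section{The Casimir invariants}

\subsection{Definitions and statement}

Let $Ug$ be the enveloping algebra of $g$. A {\it Casimir} is an element of its center. Write a subset of $\{0,\dots,N\}$ with $2s$ elements as
\[
I=\{a_1<\dots<a_s<b_1<\dots<b_s\}.
\]
The $W$-symbols of \cite{HS} are defined by $W_\emptyset=1$ and
\begin{equation}\label{W}
W_I=\sum_{\mu=1}^{s}(-1)^{\mu+1}\om_{a_\mu b_s}W_{I\setminus\{a_\mu,b_s\}}
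+\sum_{\nu=1}^{s-1}(-1)^{s+\nu+1}\w_{a_sb_\nu}\om_{b_\nu b_s}W_{I\setminus\{b_\nu,b_s\}} .
\end{equation}
For $1\le s\le[N/2]$ put
\begin{equation}\label{C}
\cC_s=\sum_{|I|=2s}\kappa_I\,W_I^2,\qquad
\kappa_I=\prod_{i=1}^{s}\w_{i-1,\,a_i}\,\w_{b_i,\,N-s+i},
\end{equation}
and for odd $N$ put $\cC=W_{\{0,1,\dots,N\}}$. This makes $l$ operators in all. We shall need the extreme subsets
\[
E_s=\{0,\dots,s-1\}\cup\{N-s+1,\dots,N\},\qquad \kappa_{E_s}=1\qquad(1\le s\le l).
\]

\stat{Theorem 1 {\rm (Herranz and Santander \cite{HS})}.} For all real $\w_1,\dots,\w_N$:
\begin{itemize}
\item[(i)] the operators $\cC_1,\dots,\cC_{[N/2]}$, and $\cC$ if $N$ is odd, are Casimirs;
\item[(ii)] these $l$ operators are algebraically independent;
\item[(iii)] any $l+1$ Casimirs are algebraically dependent.
\end{itemize}

\subsection{Centrality}

\noindent{\it Proof of} (i). The PBW coefficients of $[\om_{ab},\cC_s]$ and $[\om_{ab},\cC]$ are polynomials in $\w_1,\dots,\w_N$. It is therefore enough to show that they vanish when all $\w_a>0$. In that case put
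\[
t_a=\sqrt{\w_{0a}},\qquad L_{ab}=\frac{t_a}{t_b}\,\om_{ab},\qquad
\lambda_I=\frac{t_{b_1}\cdots t_{b_s}}{t_{a_1}\cdots t_{a_s}} .
\]
Since $\w_{ab}=t_b^2/t_a^2$, the $L_{ab}$ satisfy the relations of $so(N+1)$, and $\kappa_I=\lambda_{E_s}^2/\lambda_I^2$. The terms of (\ref{W}) rescale as follows:
\[
\om_{a_\mu b_s}\,\lambda_{I\setminus\{a_\mu,b_s\}}=\lambda_I\,L_{a_\mu b_s},\qquad
\w_{a_sb_\nu}\om_{b_\nu b_s}\,\lambda_{I\setminus\{b_\nu,b_s\}}=\lambda_I\,L_{b_\nu b_s}.
\]
(For the second identity, note that removing $b_\nu$ and $b_s$ moves $a_s$ to the upper half of the set.) So the recursion for $W_I/\lambda_I$ is the expansion along the last column of the Pfaffian $\Pf_I$ of the antisymmetric matrix $(L_{ab})_{a,b\in I}$. The order of factors is immaterial, because those in any one term have disjoint indices. Hence
\begin{equation}\label{pf}
W_I=\lambda_I\Pf_I,\qquad \cC_s=\lambda_{E_s}^2\sum_{|I|=2s}\Pf_I^2 .
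\end{equation}

The identification $L:\Lambda^2\R^{N+1}\to so(N+1)$, $e_a\wedge e_b\mapsto L_{ab}$, is $SO(N+1)$-equivariant. So is, therefore, the map $\Lambda^{2s}\R^{N+1}\to Ug$ given by
\[
v_1\wedge\dots\wedge v_{2s}\longmapsto\frac1{2^ss!}\sum_{\pi\in S_{2s}}\operatorname{sgn}(\pi)\,
L(v_{\pi(1)}\wedge v_{\pi(2)})\cdots L(v_{\pi(2s-1)}\wedge v_{\pi(2s)}),
\]
which sends the orthonormal basis vector $e_I$ to $\Pf_I$. The tensor $\sum_I e_I\otimes e_I$ is invariant, and so is the volume element $e_0\wedge\dots\wedge e_N$. Thus $\sum_I\Pf_I^2$ and, for odd $N$, $\Pf_{\{0,\dots,N\}}$ are invariant, hence central. \fin

\subsection{Independence and completeness}

The {\it symbol} $\sigma(u)$ of a non-zero $u\in Ug$ is the top-degree part of its PBW expansion, read as a polynomial in commuting variables $\al_{ab}$. Symbols are multiplicative. For $X\in g$, let $D_X$ be the derivation of $\R[\al_{ab}]$ that extends $\operatorname{ad}X$. If $u$ is central, then $D_X\sigma(u)=0$.

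We distinguish the $l$ antidiagonal variables
\[
y_k=\al_{k,N-k},\qquad k=0,\dots,l-1 .
\]
The {\it exponent} of a monomial in the $\al_{ab}$ is the vector $m=(m_0,\dots,m_{l-1})$ of its degrees in $y_0,\dots,y_{l-1}$. Exponents are ordered lexicographically. Let $\ini(u)$ be the sum of the terms of $\sigma(u)$ with the largest exponent. Then $\ini(uv)=\ini(u)\ini(v)$.

\stat{Lemma 2.} If $z\ne0$ is a Casimir, then $\ini(z)$ contains only antidiagonal variables. That is, $\ini(z)$ is a non-zero multiple of a monomial $y^m=y_0^{m_0}\cdots y_{l-1}^{m_{l-1}}$.

\stat{Proof.} A generator $\om_{ab}$ with $a+b\ne N$ is one of the two members of a pair
\begin{equation}\label{pair}
\om_{kc},\quad\om_{c,N-k}\qquad(k<c<N-k),
\end{equation}
where $k=\min(a,N-b)$. Let $X$ be the other member. By (\ref{br}), $D_X\al_{ab}=\pm y_k$. Every other variable is sent by $D_X$ to a multiple of a variable that shares an index with $X$ and is different from $y_k$. If that variable is antidiagonal, it carries the index $c$, and so it is some $y_j$ with $j>k$. Therefore
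\[
D_X=\pm y_k\frac{\partial}{\partial\al_{ab}}+R,
\]
where $R$ does not raise the degree in any of $y_0,\dots,y_k$.

Let $m$ be the exponent of $\ini(z)$, and let $m'$ be obtained by adding $1$ to $m_k$. All terms of $R\,\sigma(z)$ have exponent smaller than $m'$. The part of exponent $m'$ of the equation $D_X\sigma(z)=0$ thus reads
\[
y_k\,\frac{\partial\ini(z)}{\partial\al_{ab}}=0 ,
\]
and $\al_{ab}$ does not occur in $\ini(z)$. \fin

\noindent{\it Proof of} (ii). By (\ref{W}), $W_I$ is a combination of products of $s$ generators whose pairs of indices partition $I$. Among such products, for all $I$ with $2s$ elements, the largest exponent belongs to $y_0\cdots y_{s-1}$ alone. This product occurs only for $I=E_s$, and with coefficient $1$ (take $\mu=1$ at each step). Since $\kappa_{E_s}=1$,
\begin{equation}\label{lead}
\ini(W_{E_s})=y_0\cdots y_{s-1},\qquad \ini(\cC_s)=(y_0\cdots y_{s-1})^2,\qquad \ini(\cC)=y_0\cdots y_{l-1}.
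\end{equation}
Distinct monomials in the $l$ operators therefore have distinct leading monomials, so they are linearly independent. \fin

\noindent{\it Proof of} (iii). By lemma 2, a Casimir is zero if its PBW coefficients at all monomials in the antidiagonal generators vanish. So the Casimirs of degree at most $d$ form a space of dimension at most $(d+1)^l$. Suppose that $l+1$ Casimirs of degree at most $p$ were algebraically independent. Their products, with each one raised to a power at most $n$, would be linearly independent, and this would give
\[
(n+1)^{l+1}\le\big((l+1)pn+1\big)^l\qquad\text{for all } n,
\]
which is false for large $n$. This completes the proof of theorem 1. \fin

\subsection{Generators of the center}

Call an integer $s$ with $1\le s\le N/2$ {\it degenerate} if $\w_s=\w_{N+1-s}=0$. For $1\le s\le l$ define
\[
\cG_s=\begin{cases}W_{E_s}&\text{if $s$ is degenerate or $s=(N+1)/2$},\\ \cC_s&\text{otherwise.}\end{cases}
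\]

\stat{Theorem 3.} The center of $Ug$ is the polynomial ring $\R[\cG_1,\dots,\cG_l]$. If $s$ is degenerate, then $\cC_s=\cG_s^2$. Consequently, the operators of theorem 1 generate the center if and only if no $s$ is degenerate.

\stat{Proof.} Let $s$ be degenerate. If $|I|=2s$ and $I\ne E_s$, then $a_s\ge s$ or $b_1\le N-s$, so $\kappa_I$ contains the factor $\w_s$ or $\w_{N+1-s}$. Hence $\cC_s=\cG_s^2$, and $[X,\cG_s]\cG_s+\cG_s[X,\cG_s]=0$ for all $X\in g$. Taking symbols shows that $[X,\cG_s]=0$. All the $\cG_s$ are thus central, and they are algebraically independent by (\ref{lead}).

Now let $z\neq0$ be a Casimir, with symbol $f$ and with $\ini(z)$ a multiple of $y^m$. Put $m_l=0$ and $d_s=m_{s-1}-m_s$, so that $y^m=\prod_{s=1}^l(y_0\cdots y_{s-1})^{d_s}$. We claim:
\begin{itemize}
\item[(a)] $d_s$ is even if $s\le N/2$ is not degenerate;
\item[(b)] $d_s\ge0$ for every $s$.
\end{itemize}
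Given these, (\ref{lead}) shows that $\ini(z)=\ini(P)$, where $P$ is a multiple of a monomial in the $\cG_s$. Then $z-P$ is zero, or has smaller degree, or has the same degree and a smaller leading exponent. Repeating this step finitely many times expresses $z$ as a polynomial in the $\cG_s$. (This is the usual subduction procedure \cite{RS}.)

In proving the claims we may interchange the roles of $\w_s$ and $\w_{N+1-s}$. Indeed, $\om_{ab}\mapsto-\om_{N-b,N-a}$ is an isomorphism onto the CK algebra with reversed parameters, and it preserves exponents. The derivation $D_s=D_{\om_{s-1,s}}$ acts by
\begin{equation}\label{D}
\begin{aligned}
D_s\al_{s-1,c}&=\w_s\al_{sc},& D_s\al_{sc}&=-\al_{s-1,c}&&(c>s),\\
D_s\al_{c,s-1}&=\al_{cs},& D_s\al_{cs}&=-\w_s\al_{c,s-1}&&(c<s-1),
\end{aligned}
\end{equation}
and kills the other variables. The substitution $\exp(uD_s)$ fixes $f$ for every complex $u$. If $\w_s\ne0$, put $\rho_s=\exp\big(\pi D_s/(2\sqrt{\w_s})\big)$. It acts as $D_s/\sqrt{\w_s}$ on the variables in (\ref{D}) and fixes the others. So $\rho_s$ interchanges the indices $s-1$ and $s$, up to non-zero factors, while $\rho_s^2$ changes the sign of the variables in (\ref{D}).

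(a) We may assume $\w_s\ne0$. Then $\rho_s^2$ multiplies $y^m$ by $(-1)^{m_{s-1}+m_s}$, and this sign must be $+1$.

(b) The case $s=l$ is trivial, so let $s<l$, which gives $s<N-s$. If $\w_s$ and $\w_{N+1-s}$ are both non-zero, then $\rho_s\rho_{N+1-s}$ interchanges $y_{s-1}$ and $y_s$, up to non-zero factors, and fixes the other $y_k$. So $f$ contains the monomial obtained from $y^m$ by interchanging $m_{s-1}$ and $m_s$. The maximality of $m$ gives $m_{s-1}\ge m_s$.

Otherwise we may assume $\w_s=0$. Let $F(y;q,r)$ be obtained from $f$ by setting to zero all variables except the $y_k$, $q=\al_{s-1,N-s}$ and $r=\al_{s,N-s+1}$. Invariance under $\exp(-uD_s)$ says that $F$ is unchanged by $y_s\mapsto y_s+uq$, $r\mapsto r+uy_{s-1}$. Take $u=-r/y_{s-1}$. We find that $F(y;q,r)$ arises from $F(y;q,0)$ by the replacement
\[
y^nq^j\longmapsto\sum_{i=0}^{n_s}(-1)^i\binom{n_s}{i}\,y^nq^j\Big(\frac{qr}{y_{s-1}y_s}\Big)^i .
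\]
No cancellation occurs, since a resulting monomial determines $i$ through its degree in $r$, and then determines $n$ and $j$. The term with $n=m$, $j=0$, $i=m_s$ has degree $d_s$ in $y_{s-1}$. As $F$ is a polynomial, $d_s\ge0$. \fin

\section{Examples}

\subsection{The case $N=3$}

Here $y_0=\al_{03}$ and $y_1=\al_{12}$. The partner of $\om_{01}$ in (\ref{pair}) is $\om_{13}$, and
\[
D_{\om_{13}}=y_0\frac{\partial}{\partial\al_{01}}
+\w_3\,y_1\frac{\partial}{\partial\al_{23}}
-\w_2\w_3\,\al_{01}\frac{\partial}{\partial y_0}
-\w_2\,\al_{23}\frac{\partial}{\partial y_1}.
\]
Only the first term raises the degree in $y_0$, so $\al_{01}$ cannot occur in the leading part of a Casimir. The variables $\al_{02}$, $\al_{13}$ and $\al_{23}$ are excluded in the same way. The operators
\begin{align*}
\cC_1&=\om_{03}^2+\w_3\om_{02}^2+\w_1\om_{13}^2+\w_2\w_3\om_{01}^2+\w_1\w_3\om_{12}^2+\w_1\w_2\om_{23}^2,\\
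\cC&=\om_{03}\om_{12}-\om_{13}\om_{02}+\w_2\om_{23}\om_{01}
\end{align*}
have leading monomials $y_0^2$ and $y_0y_1$. They generate the center unless $\w_1=\w_3=0$, in which case $\om_{03}$ and $\cC$ do.

\subsection{Kinematical and flag algebras}

The (3+1) de Sitter, anti-de Sitter, Poincar\'e, Newton--Hooke and Galilei algebras have $N=4$ and $\w_3=\w_4=1$. No $s$ is degenerate, so $\cC_1$ and $\cC_2$ generate the center in all these cases. The Carroll algebra has parameters $(0,1,1,0)$, so $s=1$ is degenerate and $\cC_1=\om_{04}^2$. The center is then generated by
\[
\om_{04}\qquad\text{and}\qquad \cC_2=W_{0124}^2+W_{0134}^2+W_{0234}^2 .
\]

For the flag algebra every $s\le N/2$ is degenerate, and (\ref{W}) becomes the Laplace expansion of a determinant. Theorem 3 then says that the corner minors $\cG_s=\det(\om_{i,N-j})_{0\le i,j<s}$ freely generate the center. This is Dixmier's theorem \cite{Dix}.

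\section{Concluding remarks}

The rank of the commutator matrix $(D_{\om_{ab}}\al_{cd})$, which is an input to the argument of \cite{HS}, can be recovered from ours. Keep only the rows and columns with non-antidiagonal labels. By the proof of lemma 2, each row has a unique entry of largest exponent, equal to $\pm y_k$, and it lies in the column of the partner given by (\ref{pair}). Distinct rows have distinct partners, so this minor is non-zero. On the other hand, the symbols of the $l$ operators of theorem 1 are algebraically independent by (\ref{lead}), so their gradients are $l$ independent vectors in the kernel. The rank is therefore $\frac12N(N+1)-l$.

The proof also shows why the number of Casimirs is constant on the CK family. The upper bound uses only the brackets $[\om_{kc},\om_{c,N-k}]=-\om_{k,N-k}$ and the pattern of indices in (\ref{br}). Independence uses only the terms $W_{E_s}$. Neither is affected when some of the $\w_a$ are set to zero.

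\begin{thebibliography}{99}

\bibitem{Gelfand} I.~M. Gel'fand, The center of an infinitesimal group ring, {\it Mat. Sbornik} {\bf 26} (1950) 103.

\bibitem{MN} A. Molev and M. Nazarov, Capelli identities for classical Lie algebras, {\it Math. Ann.} {\bf 313} (1999) 315.

\bibitem{IU} M. Itoh and T. Umeda, On central elements in the universal enveloping algebras of the orthogonal Lie algebras, {\it Compositio Math.} {\bf 127} (2001) 333.

\bibitem{HS} F.~J. Herranz and M. Santander, Casimir invariants for the complete family of quasi-simple orthogonal algebras, {\it J. Phys. A: Math. Gen.} {\bf 30} (1997) 5411; arXiv:physics/9702032.

\bibitem{BB} E.~G. Beltrametti and A. Blasi, {\it Phys. Lett.} {\bf 20} (1966) 62.

\bibitem{AM} L. Abellanas and L. Mart\'{\i}nez Alonso, {\it J. Math. Phys.} {\bf 16} (1975) 1580.

\bibitem{CS} R. Campoamor-Stursberg, Determinantal formulae for the Casimir operators of inhomogeneous Lie algebras, arXiv:hep-th/0503241.

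\bibitem{DG} A. Dobrogowska and T. Goli\'nski, Lie bundle on the space of deformed skew-symmetric matrices, arXiv:1409.8550.

\bibitem{Pan} D.~I. Panyushev, On the coadjoint representation of $\mathbb{Z}_2$-contractions of reductive Lie algebras, arXiv:math/0610493.

\bibitem{Yak} O. Yakimova, One-parameter contractions of Lie--Poisson brackets, arXiv:1202.3009.

\bibitem{Dix} J. Dixmier, Sur les repr\'esentations unitaires des groupes de Lie nilpotents IV, {\it Canad. J. Math.} {\bf 11} (1959) 321.

\bibitem{Kos} B. Kostant, Center of $U(\mathfrak n)$, cascade of orthogonal roots, and a construction of Lipsman--Wolf, arXiv:1201.4494.

\bibitem{BPP} V. Boyko, J. Patera and R. Popovych, Invariants of triangular Lie algebras, {\it J. Phys. A: Math. Theor.} {\bf 40} (2007) 7557; arXiv:0704.0937.

\bibitem{RS} L. Robbiano and M. Sweedler, Subalgebra bases, in {\it Commutative Algebra}, Lecture Notes in Math. {\bf 1430}, Springer (1990) 61.

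\end{thebibliography}

\end{document}
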